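\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bP}{\mathbf P}\newcommand{\bZ}{\mathbf Z}\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cJ}{\mathcal J}\newcommand{\cD}{\mathcal D}
\newcommand{\sh}{^{\sharp}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \slshape}{\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\sub}[1]{\par\bigskip\noindent\textit{#1}\par\nobreak\medskip}
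\title{Minimal families in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Let $A$ be a noetherian local ring with infinite residue field, $t$ the closed point of $\Spec A$, and $\cN$ a vector bundle of rank $r$ on $\bP^3_A$. Flat families of space curves arise from maps $u:\cP\to\cN$, where $\cP=\bigoplus\cO(-n)^{p(n)}$ is a dissociated sheaf of rank $r-1$ and $u$ does not degenerate in codimension one on the special fibre. Hartshorne, Martin-Deschamps and Perrin found all the functions $p$ for which such a map exists ([HMDP] Th.~2.6, extending [MDP] IV). Their answer involves a function $q$ and a threshold $b_0$. With $p\sh(n)=\sum_{m\le n}p(m)$, it says that $p\sh\le q\sh$, and that equality at some $n\le b_0$ forces equality in all smaller degrees.

The question makes sense with any codimension $c$ in place of one. On $\bP^d$ one is then asking for a reflexive quotient ($c=2$), for a locally free quotient ($c=d$), or, if $\cP$ has rank $r-c$, for a determinantal subscheme of codimension $c+1$. The case $c=1$ has been studied on other varieties, cf.\ [H]. For $c\ge2$ the results known to us are over a field and are partial. Martin-Deschamps and Perrin treated reflexive quotients of rank two on $\bP^3$ (see [MD] Prop.~3.1). Bohnhorst and Spindler [BS] and Zhang [Z3] treated the case where $c=d$ and $\cN$ is itself dissociated. In general there are sufficient conditions, given by filtered Bertini theorems and basic elements ([C], [NR], [Z2]). Zhang also proved, for every $c$, that the possible functions $p\sh$ are stable under taking maxima, so that minimal quotients exist [Z1]. That argument does not say which functions occur.

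We answer the question for every $c$, every rank of $\cP$ and every characteristic, over $A$ and on any Cohen--Macaulay ambient scheme. Let $X$ be projective and flat over $A$, with $X_t$ Cohen--Macaulay of pure dimension $d$, and let $1\le c\le d$. Call $\cE$ a \emph{$c$-sheaf} if it is flat over $A$ and if $\cE_t$ is locally free of constant rank in codimension $\le c$ and of depth $\ge c$ elsewhere. To a $c$-sheaf $\cN$ we attach, by an explicit recursion (1.10), a function $q:\bZ\to\bN$ and $c$ thresholds $b_1,\dots,b_c\in\bZ\cup\{\infty\}$. Put
\[\nu_i(n)=\#\{j\le i\mid b_j\ge n\}.\]

\begin{stm}{Theorem 2.4}
Let $\cN$ be a $c$-sheaf of rank $r$ and $\cP=\bigoplus\cO(-n)^{p(n)}$. The following are equivalent:

i) there is an exact sequence $0\to\cP\xrightarrow{u}\cN\to\cE\to0$ in which $\cE$ is a $c$-sheaf;

ii) a general $u\in\Hom(\cP,\cN)$ gives such a sequence;

iii) the function $\delta=q\sh-p\sh$ has the two properties

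\quad 1) $\delta\ge0$;

\quad 2) for $1\le i\le c$, if $\delta(n)<\nu_i(n)$, then $\delta(m)<\nu_i(m)$ for all $m\le n$.

\noindent They hold for $p=q$, and the rank of $\cE$ is then the number of finite $b_i$.
\end{stm}

The theorem of [HMDP] is the case $X=\bP^3_A$, $c=1$, $\rk\cP=r-1$, where $b_1=b_0$. We deduce the flat families of determinantal subschemes of any codimension, in particular of curves in $\bP^d_A$, that come from a given bundle (2.5). We also obtain the minimal families of $c$-sheaves, with their rank and all possible shifts (2.9). The form of the answer is optimal: every sequence in $\bZ^c$ is a sequence of thresholds (3.5), and different sequences impose different conditions (1.12).

Theorem 2.4 rests on an exact formula, valid for any coherent sheaf on any projective scheme over an algebraically closed field. Stratify $X$ so that, on each stratum $Y$, the sections of degree $n$ generate a bundle of rank $r_n(Y)$. Among these sections, let $\tau_n(Y)$ be the codimension of the set of those which vanish somewhere on $Y$ modulo the sections of lower degree.

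\begin{stm}{Theorem 1.7}
The locus where a general $u:\cP\to\cN$ degenerates has codimension
\[\min\bigl\{\codim Y+\max(0,\,r_n(Y)-p\sh(n)+1)\ \bigm|\ (Y,n)\text{ such that }p(n)>\tau_n(Y)\bigr\},\]
and it is empty if this number exceeds $\dim X$.
\end{stm}

The difficulty is to show that the expected components are not empty. The theorem of Fulton and Lazarsfeld [FL] does not apply, because the strata are not complete and the bundles are not ample. We replace it by an elementary argument with two points. This argument gives, more generally, the exact dimension of \emph{all} the higher degeneracy loci (1.5, 1.6). For those loci no function $q$ exists in general, already for curves in $\bP^3$ (3.6). In \S3 we also explain how to read the invariants from a matrix, and we give examples.

\section*{0. General notation}

Throughout, $X$ is a scheme with a finite morphism $\phi:X\to\bP^\ell_A$, for instance a closed immersion, and $\cO(1)=\phi^*\cO(1)$. Sheaves are coherent, and $H^0_*\cF=\bigoplus_nH^0(X,\cF(n))$. The index $t$ denotes restriction to the special fibre. Over a field $k$ we put $R=k[X_0,\dots,X_\ell]$.

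A sheaf $\cP=\bigoplus\cO(-n)^{p(n)}$, where $p:\bZ\to\bN$ has finite support, is called \emph{dissociated}, with \emph{characteristic function} $p$. We put $\cP_{\le n}=\bigoplus_{m\le n}\cO(-m)^{p(m)}$; its rank is $p\sh(n)$. The function equal to $1$ at $n$ and to $0$ elsewhere is written $\mathbf 1_n$.

A map of sheaves $u$ induces a linear map $u(x)$ on the fibres at a point $x$. We write $D(u)$ for the constructible set where $u(x)$ is not injective. The empty set has dimension $-\infty$, and the minimum of an empty set of integers is $+\infty$.

\section*{1. Degeneracy loci relative to a submodule of sections}

\sub{a) Notation}

In this section $A=k$ is an algebraically closed field and $X$ is arbitrary, of dimension $d$. Points are closed points, $\codim Y$ means $d-\dim Y$, and ``general'' means ``in a dense open subset''. Following [HMDP], we allow only the sections in a given submodule. This is what permits the passage to families in \S2.

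\rem{Notation 1.0}
We fix a sheaf $\cN$ and a finitely generated graded $R$-submodule $N'\subset H^0_*\cN$. The images of the evaluation maps $\sigma_n:N'_n\otimes\cO(-n)\to\cN$ increase with $n$; they are zero for $n\ll0$ and constant for $n\gg0$. We fix a finite partition of $X$ into irreducible locally closed subvarieties, the \emph{strata}, on each of which $\cN$ and all the $\Coker\sigma_n$ restrict to vector bundles.

On a stratum $Y$, the image of $\sigma_n|_Y$ is a subbundle $E_n$ of $\cN|_Y$. The bundle $G_n=(E_n/E_{n-1})(n)$ is generated by $N'_n$, and $R_1N'_{n-1}$ maps to zero in it. The fibres at $y$ are written $E_{n,y}$, $G_{n,y}$. When working at a point we tacitly trivialize $\cO(1)$ there.

\begin{stm}{Definition 1.1}
Let $r_n(Y)$ and $g_n(Y)$ be the ranks of $E_n$ and $G_n$, and let $K_{n,y}=\ker(N'_n\to G_{n,y})$. We denote by $\tau_n(Y)$ the codimension in $N'_n$ of the closure of $\bigcup_{y\in Y}K_{n,y}$.
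\end{stm}

We have $0\le\tau_n\le g_n=r_n-r_{n-1}$. The $K_{n,y}$ form a vector bundle on $Y$. Hence the closure in question is an irreducible cone, and it is unchanged if $Y$ is replaced by a dense open subset.

Let $\cP$ be dissociated with characteristic function $p$. The maps $\cP\to\cN$ with values in $N'$ form the vector space $H=\prod_n\Hom(k^{p(n)},N'_n)$. For $y\in Y$ there are surjections
\[H\longrightarrow M_y=\prod_n\Hom(k^{p(n)},E_{n,y})\longrightarrow\overline M_y=\prod_n\Hom(k^{p(n)},G_{n,y}),\]
which we write $u\mapsto u(y)\mapsto\bar u(y)=(\bar u_n(y))_n$. Thus $u(y)$ is a block triangular matrix with diagonal blocks $\bar u_n(y)$. An element $v\in M_y$ gives maps $v_{\le n}:\bigoplus_{m\le n}k^{p(m)}\to E_{n,y}$.

\begin{stm}{Definition 1.2}
The \emph{type} of $v\in M_y$ is the function $\kappa$ such that $\kappa\sh(n)=\dim\ker v_{\le n}$. We let $Y_\kappa(u)$ be the set of $y\in Y$ at which $u(y)$ has type $\kappa$. For any function $\kappa$ with $0\le\kappa\le p$ we put
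\begin{align*}
e(n)&=r_n(Y)-p\sh(n)+\kappa\sh(n),&\eps&=\textstyle\sum_n\kappa(n)e(n),\\
f(n)&=\max\bigl(0,\ g_n(Y)-p(n)+\kappa(n)\bigr),&\bar\eps&=\textstyle\sum_n\kappa(n)f(n),
\end{align*}
and we call $\kappa$ \emph{possible on $Y$} if $e(n)\ge0$ for all $n$.
\end{stm}

The type of any $v\in M_y$ is possible, since $e(n)=\dim\Coker v_{\le n}$.

\sub{b) The main theorem}

We begin with the diagonal blocks. For $0\le\kappa\le p$, consider the condition
\[(*_\kappa)\qquad\text{for general $u\in H$ there is $y\in Y$ with $\dim\ker\bar u_n(y)\ge\kappa(n)$ for all $n$.}\]
The bundles $G_n$ define a morphism from $Y$ to the product $\mathbf G$ of the Grassmannians of $g_n$-dimensional quotients of $N'_n$; almost all the factors are points. Let $\Gamma_Y$ be the closure of the image and let $U_n$ be the universal quotient bundles. Put $\Delta_{a,f}(U)=\det(c_{f+j-i}(U))_{1\le i,j\le a}$, which equals $1$ if $af=0$.

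\begin{stm}{Lemma 1.3}
1) For $\kappa=\mathbf 1_n$, condition $(*_\kappa)$ holds if and only if $p(n)>\tau_n(Y)$.

2) In general it holds if and only if $[\Gamma_Y]\cdot\prod_n\Delta_{\kappa(n),f(n)}(U_n)\ne0$ in the Chow ring of $\mathbf G$.
\end{stm}

\begin{proof}
1) This is the classical count used in [T]. Put $V=N'_n$, and let $K$ be the closure of $\bigcup K_{n,y}$. The set
\[J=\{(\lambda,u_n)\in\bP^{p(n)-1}\times V^{p(n)}\mid u_n(\lambda)\in K\}\]
is locally trivial over $\bP^{p(n)-1}$ with fibre $K\times V^{p(n)-1}$. So it is irreducible of dimension $\dim V^{p(n)}+p(n)-1-\tau_n$, and the pairs with $u_n(\lambda)\in\bigcup K_{n,y}$ are dense in it. Hence $(*_\kappa)$ says that $J$ dominates $V^{p(n)}$. This is impossible if $p(n)\le\tau_n$. If $p(n)>\tau_n$, then for every $u_n$ the cone $u_n^{-1}(K)\subset k^{p(n)}$ contains $0$ and has codimension at most $\tau_n$, so it contains a line.

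2) An index with $\kappa(n)f(n)=0$ imposes no condition and contributes the factor $1$. Suppose that $\kappa(n)f(n)>0$ and $p(n)>\dim N'_n$ for some $n$. For general $u$ the map $\bar u_n(y)$ is then surjective for all $y$, with kernel of dimension $p(n)-g_n<\kappa(n)$, so $(*_\kappa)$ fails. The corresponding class vanishes too, because $\kappa(n)>\dim N'_n-g_n$.

In the remaining case, for each index with $\kappa(n)f(n)>0$, the image of $u_n$ is a general subspace of dimension $p(n)$. The kernel conditions define in $\mathbf G$ a general translate $\Omega$ of a product of Schubert varieties (possibly empty), whose class is $\prod\Delta_{\kappa(n),f(n)}(U_n)$ by Giambelli's formula ([F] 14.7). By the dimension statement of Kleiman's theorem [K], valid in all characteristics, $\Omega$ meets any given subvariety properly. Apply this to $\Gamma_Y$ and to the complement in $\Gamma_Y$ of a dense open subset contained in the image of $Y$. We find that $\Omega$ meets the image of $Y$ if and only if it meets $\Gamma_Y$, and this happens if and only if $[\Gamma_Y]\cdot[\Omega]\ne0$.
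\end{proof}

Let $O_y\subset\overline M_y$ be the set of elements whose $n$-th block has rank $\min(p(n)-\kappa(n),g_n)$ for each $n$. It is irreducible of codimension $\bar\eps$. Its closure is the set where the $n$-th block has kernel of dimension $\ge\kappa(n)$ for each $n$.

\begin{stm}{Lemma 1.4}
Let $\kappa$ be possible on $Y$. The elements of type $\kappa$ form a nonempty irreducible locally closed subset $M_y^\kappa\subset M_y$ of codimension $\eps$. Those lying over $O_y$ form a dense open subset $C_y\subset M^\kappa_y$. Every fibre of $C_y\to O_y$ is nonempty, of codimension $\eps-\bar\eps$ in the corresponding fibre of $M_y\to\overline M_y$.
\end{stm}

\begin{proof}
Choose the components $v_n$ in order of increasing $n$. Once $v_{\le n-1}$ is chosen, the quotient $F$ of $E_{n,y}$ by its image has dimension $e(n-1)+g_n=e(n)+p(n)-\kappa(n)$. The condition on $v_n$ is that $k^{p(n)}\to F$ have rank $p(n)-\kappa(n)$. As $e(n)\ge0$, this defines a nonempty irreducible set of codimension $\kappa(n)e(n)$. Since $F$ varies in a vector bundle, $M_y^\kappa$ is a tower of locally trivial fibrations with these fibres. This proves the first assertion.

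The space $F$ surjects onto $G_{n,y}$. So the $n$-th diagonal block has rank at most $\min(p(n)-\kappa(n),g_n)$, and equality can be achieved at each step. This proves the second assertion.

The product of the groups $\mathrm{GL}_{p(n)}$ and of the stabilizer of the flag $(E_{n,y})_n$ preserves $C_y$ and acts transitively on $O_y$. The fibres of $C_y\to O_y$ are therefore all isomorphic, of dimension $\dim C_y-\dim O_y$.
\end{proof}

\begin{stm}{Theorem 1.5}
Let $Y$ be a stratum and let $\kappa$ be possible on $Y$. For general $u\in H$, the set $Y_\kappa(u)$ is nonempty if and only if $\eps\le\dim Y$ and $(*_\kappa)$ holds. In that case it has pure dimension $\dim Y-\eps$.
\end{stm}

\begin{proof}
The spaces $M_y$ and $\overline M_y$ are the fibres of quotient bundles of $Y\times H$. In local frames adapted to the flag $(E_n)$, the subsets $M_y^\kappa$, $C_y$, $O_y$ do not depend on $y$. Hence
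\[Z=\{(y,u)\in Y\times H\mid u(y)\in M_y^\kappa\}\]
is irreducible of dimension $\dim H+\dim Y-\eps$, and the condition $u(y)\in C_y$ defines a dense open subset $Z^\circ$. The sets $Y_\kappa(u)$ are the fibres of $Z\to H$, so we have to decide when this map is dominant. If it is, then $\eps\le\dim Y$, and $(*_\kappa)$ holds by 1.4.

Assume conversely these two conditions. It is enough to exhibit one nonempty fibre of $Z^\circ\to H$ of dimension at most $\dim Y-\eps$.

The pairs $(y,u)$ with $\bar u(y)$ in the closure of $O_y$ form an irreducible variety of dimension $\dim H+\dim Y-\bar\eps$. It dominates $H$ by $(*_\kappa)$, and so does each of its dense open subsets. We may therefore choose $u_0\in H$ such that
\[Y'=\{y\in Y\mid\bar u_0(y)\in O_y\}\]
is nonempty of dimension $\dim Y-\bar\eps$. Fix $y_0\in Y'$.

Let $H'=\prod_n\Hom(k^{p(n)},R_1N'_{n-1})\subset H$ and $M'_y=\ker(M_y\to\overline M_y)$. Adding an element of $H'$ to $u_0$ does not change $\bar u_0$, and $H'\to M'_y$ is surjective for every $y$. By 1.4 we can thus arrange that $u_0(y_0)\in C_{y_0}$. Consider the affine space
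\[B=\{u\in u_0+H'\mid u(y_0)=u_0(y_0)\}.\]

Let $y\in Y'$ satisfy $\phi(y)\ne\phi(y_0)$. Multiply $N'_{n-1}$ by a linear form that vanishes at $y_0$ and not at $y$. The sections obtained vanish at $y_0$, and their values at $y$ fill $E_{n-1,y}$. So evaluation at $y$ maps $B$ onto $u_0(y)+M'_y$. By 1.4, the condition $u(y)\in C_y$ has codimension $\eps-\bar\eps$ in $B$. Consequently, for general $u\in B$, the points $y\in Y'$ with $\phi(y)\ne\phi(y_0)$ and $u(y)\in C_y$ form a set of dimension at most
\[\dim Y'-(\eps-\bar\eps)=\dim Y-\eps.\]
The fibre of $Z^\circ$ over such a $u$ lies in $Y'$ and contains $y_0$. It differs from the above set by finitely many points, since $\phi$ is finite. As $\dim Y-\eps\ge0$, it is the fibre we wanted.
\end{proof}

There are finitely many strata and types, so we obtain:

\begin{stm}{Corollary 1.6}
For general $u\in H$ and any $j\ge0$, the dimension of $\{x\in X\mid\dim\ker u(x)=j\}$ is the maximum of $\dim Y-\eps$ over the pairs $(Y,\kappa)$ such that $\kappa$ is possible on $Y$, $\sum\kappa(n)=j$, $\eps\le\dim Y$ and $[\Gamma_Y]\cdot\prod_n\Delta_{\kappa(n),f(n)}(U_n)\ne0$. The locus is empty if there is no such pair.
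\end{stm}

\sub{c) The first degeneracy locus}

For $D(u)$ itself, only the integers $r_n$ and $\tau_n$ are needed.

\begin{stm}{Theorem 1.7}
Let $\mu$ be the minimum of $\codim Y+\max(0,\,r_n(Y)-p\sh(n)+1)$ over the pairs $(Y,n)$ with $p(n)>\tau_n(Y)$. For general $u\in H$, the set $D(u)$ has codimension $\mu$ if $\mu\le d$, and is empty otherwise.
\end{stm}

\begin{proof}
The set $D(u)$ is the union of the $Y_\kappa(u)$ with $\kappa\ne0$. Suppose one of them is nonempty, and choose $n$ with $\kappa(n)>0$. Then $(*_\kappa)$ holds, hence also $(*_{\mathbf 1_n})$, so $p(n)>\tau_n(Y)$. Moreover $\eps\ge e(n)\ge\max(0,r_n(Y)-p\sh(n)+1)$. Thus $\codim Y_\kappa(u)\ge\mu$.

Now suppose that $\mu\le d$, and let $(Y,n)$ achieve the minimum. If $p\sh(m)>r_m(Y)$ for some $m$, then $Y\subset D(u)$ and $\codim D(u)\le\codim Y\le\mu$. Otherwise $\kappa=\mathbf 1_n$ is possible on $Y$, with
\[\eps=r_n(Y)-p\sh(n)+1=\mu-\codim Y\le\dim Y.\]
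By 1.3 and 1.5, $Y_\kappa(u)$ is then nonempty of codimension $\mu$.
\end{proof}

\sub{d) The function $q$ and the thresholds}

Fix $c$ with $1\le c\le d$. We call $p$ \emph{admissible} if $\dim D(u)<d-c$ for general $u\in H$.

\begin{stm}{Definition 1.8}
Put $a_n(Y)=r_n(Y)+\codim Y-c$. For $n,s\in\bZ$ let
\[\gamma(n)=\min_Ya_n(Y),\qquad\Phi_n(s)=\min_Y\ \max\bigl(a_n(Y),\ s+\tau_n(Y)\bigr),\]
where $Y$ runs over the strata of codimension $\le c$.
\end{stm}

These numbers do not depend on the stratification. Indeed, a refinement replaces $Y$ by a dense open subset, with the same $a_n$ and $\tau_n$, and by smaller strata on which both are at least as large. By 1.7, $p$ is admissible if and only if, for every $n$ and every $Y$ of codimension $\le c$, either $p\sh(n)\le a_n(Y)$ or $p(n)\le\tau_n(Y)$. In other words,
\begin{equation}\label{rec}
p\text{ is admissible}\iff p\sh(n)\le\Phi_n\bigl(p\sh(n-1)\bigr)\ \text{ for all }n.
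\end{equation}

\begin{stm}{Lemma 1.9}
1) We have $\Phi_n(s)\ge s$ and $\Phi_n(s+1)-\Phi_n(s)\in\{0,1\}$.

2) If $s\le\gamma(n-1)$, then $\Phi_n(s)=\gamma(n)$.

3) If $N'_n=R_1N'_{n-1}$, then $\Phi_n(s)=\max(\gamma(n-1),s)$. For $n\ll0$ we have $\gamma(n)=-c$.
\end{stm}

\begin{proof}
The properties in 1) hold for each function $\max(a_n(Y),s+\tau_n(Y))$ and pass to the minimum. In 2) we have $s+\tau_n(Y)\le a_{n-1}(Y)+g_n(Y)=a_n(Y)$ for every $Y$. In 3) all the $g_n(Y)$ and $\tau_n(Y)$ vanish. Finally, $r_n=0$ for $n\ll0$, and some stratum has codimension $0$.
\end{proof}

\begin{stm}{Definition 1.10}
For $0\le i\le c$, define $Q_i:\bZ\to\bZ$ by
\[Q_i(n)=-i\ \text{ for }n\ll0,\qquad Q_i(n)=\Phi_n\bigl(Q_i(n-1)\bigr)\ \text{ for all }n.\]
The function $q$ is given by $q\sh=Q_0$. The \emph{thresholds} are $b_i=\sup\{n\mid Q_{i-1}(n)>Q_i(n)\}$, for $1\le i\le c$. We put $\nu_i(n)=\#\{j\mid1\le j\le i,\ b_j\ge n\}$.
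\end{stm}

The definition is consistent by 1.9.3. By 1.9.1, the difference $Q_{i-1}-Q_i$ is nonincreasing with values in $\{0,1\}$. Together with 1.9.2 this gives
\begin{equation}\label{Q}
Q_i=q\sh-\nu_i,\qquad Q_c=\gamma.
\end{equation}
Also by 1.9, $q\ge0$, and $q(n)=0$ unless $N'$ has a minimal generator of degree $n$. So $q$ has finite support.

\begin{stm}{Theorem 1.11}
The function $p$ is admissible if and only if $\delta=q\sh-p\sh$ satisfies

1) $\delta\ge0$;

2) for $1\le i\le c$, if $\delta(n)<\nu_i(n)$, then $\delta(m)<\nu_i(m)$ for all $m\le n$.
\end{stm}

\begin{proof}
Since $\delta(n)=0$ for $n\ll0$, formula \eqref{Q} shows that 1) and 2) amount to
\begin{equation}\label{imp}
p\sh(n-1)\le Q_i(n-1)\ \Longrightarrow\ p\sh(n)\le Q_i(n)\qquad(n\in\bZ,\ 0\le i\le c).
\end{equation}
If $p$ is admissible, \eqref{imp} follows from \eqref{rec}, because $\Phi_n$ is nondecreasing.

Assume \eqref{imp}, and put $s=p\sh(n-1)$, so that $s\le Q_0(n-1)$. The numbers $Q_i(n-1)$ take every integer value from $\gamma(n-1)$ to $Q_0(n-1)$. If $s=Q_i(n-1)$ for some $i$, then $p\sh(n)\le Q_i(n)=\Phi_n(s)$. Otherwise $s<\gamma(n-1)=Q_c(n-1)$, and $p\sh(n)\le\gamma(n)=\Phi_n(s)$ by 1.9.2. So $p$ is admissible by \eqref{rec}.
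\end{proof}

\rem{Remarks 1.12}
1) Condition 2) says that $\delta(n-1)\ge\nu_i(n-1)$ implies $\delta(n)\ge\nu_i(n)$. As $\nu_i$ is nonincreasing, it needs checking only where $\delta(n)<\delta(n-1)$.

2) Let $S(b)$ be the set of functions $\delta:\bZ\to\bN$, zero for $n\ll0$ and constant for $n\gg0$, that satisfy 2). This set determines the ordered sequence $b=(b_1,\dots,b_c)$. Indeed, take an integer $n_0\le\min b_j$. Every $\delta\in S(b)$ with $\delta(n_0)=i$ is $\ge\nu_i$ on $[n_0,\infty)$. On the other hand, the function equal to $\nu_i$ on $[n_0,\infty)$ and to $0$ elsewhere lies in $S(b)$, since $\nu_j-\nu_i$ is nonincreasing for $j>i$. So the $\nu_i$ can be recovered from $S(b)$.

3) The inequality $p\sh\le\gamma$ is the sufficient condition given by the usual dimension count, cf.\ [C], [Z2]. By \eqref{Q}, the true bound $q\sh$ exceeds $\gamma$ by exactly $\nu_c$.

\section*{2. Construction of families}

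In this section $A$ is a noetherian local ring with infinite residue field $k(t)$. The scheme $X$ is flat over $A$, its special fibre is Cohen--Macaulay of pure dimension $d$, and $1\le c\le d$. As in [HMDP], a property holds for a \emph{general} element of a finite $A$-module $H$ if it holds whenever the class of the element lies in some fixed nonempty open subset of the affine space $H\otimes k(t)$.

\sub{a) Preliminary results}

\begin{stm}{Definition 2.1}
A \emph{$c$-sheaf of rank $r$} is a sheaf $\cE$ on $X$, flat over $A$, such that $\cE_t$ is free of rank $r$ at the points of $X_t$ of codimension $\le c$ and has depth $\ge c$ at the other points.
\end{stm}

This is the relative form of the condition $(S_c^+)$ of [Z1]. If $X_t$ is smooth and connected, the condition on $\cE_t$ means torsion free for $c=1$, reflexive for $c=2$, and locally free for $c=d$.

\begin{stm}{Proposition 2.2}
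Let $\cN$ be a $c$-sheaf, $\cP$ a dissociated sheaf and $u:\cP\to\cN$ a map. Then $u$ is injective with cokernel a $c$-sheaf if and only if $\dim D(u_t)<d-c$. This inequality defines an open subset of the affine space $\Hom(\cP_t,\cN_t)$.
\end{stm}

\begin{proof}
Let $\cE=\Coker u$. If $u$ is injective and $\cE$ is a $c$-sheaf, then $0\to\cP_t\to\cN_t\to\cE_t\to0$ is exact and splits at the points of codimension $\le c$. This gives the inequality.

Conversely, the inequality makes $u_t$ a split injection of free modules at those points. Since $X_t$ has no embedded points, $u_t$ is injective. By the local criterion of flatness ([EGA] $0_{\rm III}$ 10.2.4), $u$ is injective and $\cE$ is flat along $X_t$. This then holds everywhere, because $X_t$ contains all the closed points of $X$. At a point of codimension $>c$, the sheaf $\cP_t$ has depth $>c$ and $\cN_t$ has depth $\ge c$, so $\cE_t$ has depth $\ge c$.

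Finally, outside a fixed closed set of dimension $<d-c$, the set $D(u_t)$ is the locus where the fibre of $\Coker u_t$ has dimension $>\rk\cN-\rk\cP$. This is a closed condition on the pair $(x,u_t)$. Openness follows from the semicontinuity of fibre dimension, as $X_t$ is proper.
\end{proof}

\sub{b) Families of sheaves and of subschemes}

Let $\cN$ be a $c$-sheaf and let $N'$ be the image of $H^0_*\cN\to H^0_*\cN_t$. As $\cN_t$ has positive depth at closed points, $H^0_*\cN_t$ and $N'$ are finitely generated. By Serre's vanishing theorem they agree in large degrees.

\begin{stm}{Definition 2.3}
The function $q$, the thresholds $b_i$ and the functions $\nu_i$ of $\cN$ are those attached by 1.10 to $(\cN_t,N')$, after extension of scalars to an algebraic closure of $k(t)$. We write $\rho$ for the number of finite thresholds.
\end{stm}

\begin{stm}{Theorem 2.4}
Let $\cN$ be a $c$-sheaf of rank $r$ and let $\cP$ be dissociated with characteristic function $p$. The following are equivalent:

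i) there is an exact sequence $0\to\cP\xrightarrow{u}\cN\to\cE\to0$ in which $\cE$ is a $c$-sheaf;

ii) a general $u\in\Hom(\cP,\cN)$ gives such a sequence;

iii) the function $\delta=q\sh-p\sh$ satisfies conditions 1) and 2) of 1.11.

\noindent They hold for $p=q$, and $\cE$ then has rank $\rho$.
\end{stm}

\begin{proof}
The map $u\mapsto u_t$ sends $\Hom(\cP,\cN)\otimes k(t)$ onto $\prod(N'_n)^{p(n)}$. By 2.2, $u$ gives a sequence as in i) exactly when $u_t$ lies in a certain open subscheme $U$ of this affine space. The formation of $U$ commutes with field extension. As $k(t)$ is infinite, i) and ii) both say that $U\ne\emptyset$. By 1.11 this is equivalent to iii).

The function $\delta=0$ satisfies iii) by 1.12.1. For $n\gg0$ the space $N'_n$ generates $\cN_t(n)$, so $r_n(Y)=r$ on the strata of codimension $\le c$, and $\gamma(n)=r-c$. By \eqref{Q}, $q\sh(n)=(r-c)+(c-\rho)=r-\rho$ for $n\gg0$.
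\end{proof}

\begin{stm}{Corollary 2.5}
Let $\cN$ be locally free of rank $r>c$ and let $\cP$ have rank $r-c$. Let $\cD(u)\subset X$ be the subscheme defined by the maximal minors of $u$. The conditions of 2.4 are equivalent to:

iv) for general $u$, the scheme $\cD(u)$ is flat over $A$, and its fibres are empty or Cohen--Macaulay of pure codimension $c+1$.

\noindent Among the functions $p$ of rank $r-c$ satisfying them, the shift $\sum np(n)$ is minimal for exactly one, namely the function $p_0$ given by $p_0\sh=\min(q\sh,r-c)$.
\end{stm}

\begin{proof}
By 2.2, iv) implies ii). Suppose $\dim D(u_t)<d-c$. The fibres of $X$ are all Cohen--Macaulay of pure dimension $d$ ([EGA] IV 12.1.1), and those of $\cD(u)$ have dimension $<d-c$ by semicontinuity. On each fibre the Eagon--Northcott complex of $u$, which has length $c+1$, is therefore a resolution of the structure sheaf of the degeneracy scheme [EN]. This gives the assertion on the fibres, and flatness follows by the local criterion.

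The function $p_0$ is admissible, because it belongs to a direct summand of the dissociated sheaf with function $q$. Any admissible $p$ of rank $r-c$ has $p\sh\le p_0\sh$, and $\sum np(n)-\sum np_0(n)=\sum(p_0\sh(n)-p\sh(n))$.
\end{proof}

\rem{Remark 2.6}
For $c=d-2$ we obtain families of curves. Let $X=\bP^3_A$ and $c=1$. The Eagon--Northcott complex is then, up to twist, the resolution $0\to\cP\to\cN\to\cJ_{\cD(u)}(h)\to0$. Our $q$ is that of [HMDP], since both are the largest admissible function. In the notation of that paper $\gamma(n)=\min(\alpha_n-1,\beta_n)$, so \eqref{Q} and [HMDP] 1.15 give $b_1=b_0$. Condition 2) says that if $p\sh(n)=q\sh(n)$ for some $n\le b_0$, then $p=q$ in degrees $\le n$. In view of [HMDP] 1.12, we recover their Theorems 2.5 and 2.6.

\sub{c) Application to minimal families}

\begin{stm}{Lemma 2.7}
If $\cL$ is dissociated with characteristic function $l$, then $\cN\oplus\cL$ has function $q+l$ and the same thresholds as $\cN$.
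\end{stm}

\begin{proof}
On the geometric special fibre, a section of $\cO(-j)$ with $j>0$ vanishes at every point, and a section of $\cO$ takes a constant value on each stratum. So $r_n$ increases by $l\sh(n)$, and $K_{n,y}$ is replaced by its direct sum with a subspace of codimension $l(n)$ that does not depend on $y\in Y$. Hence $\tau_n$ increases by $l(n)$. The new map $\Phi_n$ sends $s+l\sh(n-1)$ to $\Phi_n(s)+l\sh(n)$, and $Q_i$ becomes $Q_i+l\sh$.
\end{proof}

\begin{stm}{Proposition 2.8}
The infinite thresholds are the first ones: $b_1=\dots=b_{c-\rho}=\infty$.
\end{stm}

\begin{proof}
We work on the geometric special fibre. Let $i=c-\rho\ge1$, and suppose that $n=1+\min(b_1,\dots,b_i)$ is finite. Choose $n_0\le\min_j b_j$, put $\cL=\cO(-n_0)^i$, and let $\cQ$ be dissociated with function $q$. For maps $\cQ\oplus\cO(-n)\to\cN\oplus\cL$, the function $\delta$ equals $0$ below $n_0$, $i$ on $[n_0,n-1]$, and $i-1$ from $n$ on. We have $\nu_j(n)\le i-1$ for $j<i$, and $\nu_j(n)<\nu_j(n-1)$ for $j\ge i$. So $\delta$ satisfies 1.11, by 1.12.1.

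Take a general such map $u$, with component $v:\cQ\to\cN$. Outside a closed set $B$ of dimension $<d-c$, the sheaf $\cN$ is locally free and $u$, $v$ are injective on fibres. There, $\cF=\Coker v$ is a bundle of rank $\rho$, the bundle $\cF'=\Coker(u|_\cQ)$ is an extension $0\to\cL\to\cF'\to\cF\to0$, and $u$ defines a nowhere vanishing section $s'$ of $\cF'(n)$.

Since $q+\mathbf 1_n$ is not admissible for $\cN$, the image $s$ of $s'$ in $\cF(n)$ vanishes somewhere outside $B$. It then vanishes on a subvariety of dimension $\ge d-\rho=(d-c)+i$. Cutting the closure of this subvariety with general hyperplanes, we get a complete variety of dimension $i$, disjoint from $B$, on which $s=0$. On it, $s'$ is a nowhere vanishing section of $\cO(n-n_0)^i$. As $n>n_0$, this is impossible.
\end{proof}

We now consider all the $c$-sheaves $\cE$ that have a resolution
\begin{equation}\label{res}
0\to\cP\to\cN\oplus\cL\to\cE\to0
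\end{equation}
with $\cP$, $\cL$ dissociated, of characteristic functions $p$, $l$. To \eqref{res} we attach $\delta=q\sh+l\sh-p\sh$ and the shift $h=\sum n(p(n)-l(n))$. On $\bP^d_A$ we have $h=\deg\cE-\deg\cN$. Put $h_0=\sum nq(n)$. The next statement is the analogue of [HMDP] 2.9. Over a field, the existence of minimal sheaves and their uniqueness up to deformation are due to Zhang [Z1].

\begin{stm}{Corollary 2.9}
1) The functions $\delta$ that occur are exactly the elements of the set $S(b)$ of 1.12.

2) We have $\rk\cE\ge\rho$. If $\rk\cE=\rho$, then $h=h_0+\sum\delta(n)\ge h_0$. The \emph{minimal families}, of rank $\rho$ and shift $h_0$, exist and are those with $\delta=0$.

3) If $\rho=c$, every shift $h\ge h_0$ occurs in rank $\rho$. If $\rho<c$, only $h_0$ occurs in rank $\rho$.

4) Two sheaves with the same $\delta$, for instance two minimal families, are the restrictions to $\lambda=0$ and $\lambda=1$ of a flat family over an open subset of $\Spec A[\lambda]$.
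\end{stm}

\begin{proof}
For any $\delta\in S(b)$ we can write $q\sh-\delta=p\sh-l\sh$ with $p,l\ge0$ of finite support. So 1) follows from 2.4 and 2.7. We have $\rk\cE=\rho+\delta(n)$ for $n\gg0$, and summation by parts gives 2).

If $\rho=c$, then $b_1$ is finite, and by 1.12.1 the indicator function of any finite interval ending at $b_1$ lies in $S(b)$. If $\rho<c$, then $\nu_1=1$ identically by 2.8, so a function of $S(b)$ that is positive somewhere remains positive. This proves 3).

For 4), add to each resolution the identity of the sheaf $\cL$ occurring in the other. The two sheaves become the cokernels of maps $u_0,u_1$ with the same source and target. As in [HMDP], consider $(1-\lambda)u_0+\lambda u_1$. The locus where it is not injective, or where its cokernel is not flat over $A[\lambda]$, has closed image in $\Spec A[\lambda]$. By the local criterion this image misses the points $(t,0)$ and $(t,1)$, and hence the two sections.
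\end{proof}

\section*{3. Examples}

\sub{a) Computing the invariants}

Let $\cN$ be locally free on $\bP^d_A$. As in [HMDP] \S3, write it as the image of a matrix $s:L_2\to L_1$ of graded free modules, such that the sheaf $\Coker\tilde s$ is locally free and $L_2\to H^0_*\cN$ is onto. Let $s_n$ be the submatrix of $s_t$ formed by the columns of degree $\le n$, and let $l_2(n)$ be the number of columns of degree $n$. We work over an algebraic closure $k$ of $k(t)$.

\begin{stm}{Proposition 3.1}
One may take as strata any finite partition into irreducible locally closed subvarieties on which the $s_n$ have constant rank. Then $r_n(Y)$ is the rank of $s_n$ on $Y$, and $\tau_n(Y)$ is the codimension of the image of the map
\[\{(y,z)\mid y\in Y,\ s_n(y)z=0\}\longrightarrow k^{l_2(n)}\]
which keeps the coordinates of $z$ of degree $n$. Here $y$ is given by homogeneous coordinates.
\end{stm}

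\begin{proof}
The fibre of $\cN_t$ at $y$ injects into that of $\tilde L_1$, so $E_{n,y}$ is the column space of $s_n(y)$. The space $(L_2\otimes k)_n$ maps onto $N'_n$, and onto $k^{l_2(n)}$ by taking the coefficients of the generators of degree $n$. The inverse image of $K_{n,y}$ under the first map equals the inverse image of the projection of $\ker s_n(y)$ under the second. Surjective linear maps preserve codimension under inverse image.
\end{proof}

Thus minors give the $r_n$, an elimination gives each $\tau_n$, and 1.10 gives $q$ and the $b_i$ with one step for each degree of a column.

\sub{b) Examples}

From now on $k$ is algebraically closed and the ambient space is $\bP^d$.

\rem{Example 3.2}
If $\cN$ is dissociated with function $l$, then $q=l$ and all the thresholds are infinite. The conditions become $\delta(n)\ge\min(c,\delta(n-1))$ for all $n$. For $c=d$ over a field, this is the case treated in [BS] and [Z3].

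\rem{Example 3.3}
Let $A=k$, $c=d\ge3$ and $\cN=\bigwedge^2(T_{\bP^d}(-1))$, of rank $\binom d2$. This bundle has no sections of negative degree, and it is generated by $N'_0=\bigwedge^2k^{d+1}$. We have $K_{0,y}=y\wedge k^{d+1}$. The union of these spaces is the cone of decomposable tensors, so $\tau_0=\binom{d-1}2$. We find $q(0)=\binom{d-1}2$ and $b=(\infty,-1,\dots,-1)$. The minimal quotient is Tango's bundle of rank $d-1$ [T].

\medskip
For 3.4 and 3.5, let $A$ be a $k$-algebra which is a discrete valuation ring, with residue field $k$ and uniformizer $\pi$. We use the construction of [HMDP] \S3b in the following form. Let $\varphi:L_1\to L_0$ be a map of graded free $R$-modules with cokernel of finite length. Let $\cN$ be the kernel of $(\varphi,\pi):\tilde L_1\oplus\tilde L_0\to\tilde L_0$ on $\bP^d_A$. It is locally free, and
\begin{equation}\label{dvr}
\cN_t=\ker\tilde\varphi\oplus\tilde L_0,\qquad N'=\ker\varphi\oplus\operatorname{Im}\varphi.
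\end{equation}
Indeed, $(\Coker\varphi)\otimes_kA$ has no $\pi$-torsion. So the solutions of $\varphi x+\pi y=0$ are the pairs $(x_0-\pi z,\varphi z)$ with $\varphi x_0=0$.

\rem{Example 3.4}
Take $d=3$ and $\varphi=(X_0,\dots,X_3):R(-1)^4\to R$. This is Example 3.2 of [HMDP], with $\cN_t=\Omega^1\oplus\cO$. There is one stratum, with $r_1=1$ and $r_2=4$. Every linear form vanishes somewhere, so $\tau_1=0$. The sections of $\Omega^1(2)$ having a zero form the Pl\"ucker quadric, so $\tau_2=1$. Thus $\Phi_1(s)=\max(1-c,s)$ and $\Phi_2(s)=\max(4-c,s+1)$, and we get
\[\begin{array}{c|ccc}
c&1&2&3\\ \hline
q&3\cdot\mathbf 1_2&2\cdot\mathbf 1_2&\mathbf 1_2\\
b&(0)&(1,0)&(1,1,0)
\end{array}\]
The first column gives the family of curves of degree $6$ and genus $3$ found in [HMDP]. By the last column, no family of rank two bundles has a resolution \eqref{res}, although $\cN_t$ has a twisted null correlation bundle as a quotient by a dissociated sheaf.

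\begin{stm}{Proposition 3.5}
Let $1\le c\le d$. Let $(b_1,\dots,b_c)\in\bZ^c$ be arbitrary, let $q_0:\bZ\to\bN$ have finite support, and let $w>1+\max b_i$. There is a vector bundle on $\bP^d_A$ with thresholds $b_1,\dots,b_c$ whose function $q$ agrees with $q_0$ in degrees $<w$.
\end{stm}

\begin{proof}
By 2.7 we may assume $q_0=0$. Let $\nu_i$ be the functions defined by the given $b_i$. Put $L_0=\bigoplus_iR(-b_i)^{c-i+1}$, and let $s_i=(X_i,\dots,X_c)$, an element of degree $b_i+1$ of the $i$-th summand. Let the columns of $\varphi$ be the $s_i$ and a basis of $(L_0)_w$. By \eqref{dvr}, $N'$ agrees in degrees $<w$ with the free module on the $s_i$.

Let $Z_i$ be the linear space $X_i=\dots=X_c=0$, with $Z_0=\emptyset$ and $Z_{c+1}=\bP^d$. For $0\le j\le c$, the set $Y_j=Z_{j+1}\setminus Z_j$ has codimension $c-j$. On it $s_1,\dots,s_j$ are independent and the other $s_i$ vanish. For $n<w$ the space $K_{n,y}$ does not depend on $y\in Y_j$, and
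\[r_n(Y_j)=j-\nu_j(n),\qquad a_n(Y_j)=-\nu_j(n),\qquad\tau_n(Y_j)=\nu_j(n-1)-\nu_j(n).\]
Any further subdivision required by the degrees $\ge w$ leaves these $\Phi_n$ unchanged, as explained after 1.8. Hence
\[\Phi_n\bigl(-\nu_i(n-1)\bigr)=\min_j\ \max\bigl(-\nu_j(n),\ \tau_n(Y_j)-\nu_i(n-1)\bigr).\]
The first entry of the maximum is nonincreasing in $j$, the second is nondecreasing, and both equal $-\nu_i(n)$ for $j=i$. So the minimum is $-\nu_i(n)$. By induction $Q_i=-\nu_i$ in degrees $<w$. As $w-1>\max b_i$, the thresholds are the prescribed ones.
\end{proof}

\rem{Example 3.6}
We show that there is no function $q$ once a condition is imposed on the second degeneracy locus. A curve with resolution $0\to\cP\xrightarrow{u}\cN\to\cJ_C(h)\to0$ on $\bP^3_k$ is a local complete intersection exactly when $\dim\ker u(x)\le1$ for all $x$. We construct $\cN$ for which the functions $p\sh$ giving such curves have no largest element.

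Let $Z$ be a union of skew lines lying on no cubic surface. Serre's construction gives a rank two bundle $\cF$ with an exact sequence $0\to\cO\xrightarrow{s}\cF\to\cJ_Z(2)\to0$. We have $H^0\cF(n)=R_ns$ for $n\le1$. Put
\[\cN=\cF\oplus\cF(-1)\oplus T_{\bP^3}(-2),\]
of rank $7$. Then $(r_0,r_1)$ equals $(1,5)$ off $Z$ and $(0,3)$ on $Z$. On the open stratum $\tau_0=\tau_1=1$, and on a dense open subset of a line of $Z$ we have $\tau_1=2$. For $c=1$ this gives $q\sh(-1)=0$, $q\sh(0)=1$, $q\sh(1)=4$.

Choose $w\ge2$ such that $\cN(w)$ is globally generated. Let $p$ be one of the two functions of rank $6$ with
\[(p(0),p(1),p(w))=(0,4,2)\quad\text{or}\quad(1,2,3).\]
Off $Z$, a type $\kappa$ that occurs for general $u$ has $\kappa(0)=0$, and $e(n)\ge1+\kappa\sh(n)$ for $n=1,w$. So $\eps\ge2$ if $\sum\kappa(n)=1$, and $\eps\ge5$ if $\sum\kappa(n)\ge2$. On $Z$, suppose that $\sum\kappa(n)\ge2$. If $\kappa(w)>0$, then $\eps\ge3$. Otherwise $\kappa(1)e(1)$ equals $\kappa(1)(\kappa(1)-1)$ for the first function and $\kappa(1)\kappa\sh(1)$ for the second, so $\eps\ge2>\dim Z$. By 1.5, both functions give local complete intersection curves.

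An admissible $p\sh$ that dominates both must have $p\sh(0)=1$ and $p\sh(1)=4$. Apply 1.5 to $\cP_{\le1}$ and $\kappa=\mathbf 1_0+\mathbf 1_1$, on a stratum dense in a line of $Z$. Here $e(0)=0$ and $e(1)=1$, so $\kappa$ is possible and $\eps=1$. Condition $(*_\kappa)$ holds, because $G_0=0$ and $p(1)=3>\tau_1$. So a general $u$, and by semicontinuity every $u$, has a kernel of dimension $\ge2$ at some point. Such a function gives no local complete intersection curve.

\section*{References}
\begin{description}\small\setlength{\itemsep}{0pt}
\item[{[BS]}] Bohnhorst G. and Spindler H., The stability of certain vector bundles on $\bP^n$, Lecture Notes in Math. 1507, Springer, 1992, 39--50.
\item[{[C]}] Chang M.-C., A filtered Bertini-type theorem, J. reine angew. Math. 397, 1989, 214--219.
\item[{[EGA]}] Grothendieck A. and Dieudonn\'e J., \'El\'ements de g\'eom\'etrie alg\'ebrique III and IV, Publ. Math. IHES 11, 1961, and 28, 1966.
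\item[{[EN]}] Eagon J. A. and Northcott D. G., Ideals defined by matrices and a certain complex associated with them, Proc. Roy. Soc. London A 269, 1962, 188--204.
\item[{[F]}] Fulton W., Intersection theory, Springer, 1984.
\item[{[FL]}] Fulton W. and Lazarsfeld R., On the connectedness of degeneracy loci and special divisors, Acta Math. 146, 1981, 271--283.
\item[{[H]}] Hartshorne R., On Rao's theorems and the Lazarsfeld--Rao property, Ann. Fac. Sci. Toulouse 12, 2003, 375--393.
\item[{[HMDP]}] Hartshorne R., Martin-Deschamps M. and Perrin D., Construction de familles minimales de courbes gauches, Pacific J. Math. 194, 2000, 97--116. Numbering as in arXiv:alg-geom/9711007.
\item[{[K]}] Kleiman S. L., The transversality of a general translate, Compositio Math. 28, 1974, 287--297.
\item[{[MD]}] Martin-Deschamps M., From coherent sheaves to curves in $\bP^3$, Le Matematiche 55, 2000, 271--283.
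\item[{[MDP]}] Martin-Deschamps M. and Perrin D., Sur la classification des courbes gauches, Ast\'erisque 184--185, 1990.
\item[{[NR]}] Nollet S. and Rao A. P., Smoothing surfaces on fourfolds, arXiv:2501.05630.
\item[{[T]}] Tango H., An example of indecomposable vector bundle of rank $n-1$ on $\bP^n$, J. Math. Kyoto Univ. 16, 1976, 137--141.
\item[{[Z1]}] Zhang M., Biliaison of sheaves, arXiv:2004.02280.
\item[{[Z2]}] Zhang M., Graded basic elements, arXiv:1911.10646.
\item[{[Z3]}] Zhang M., Bundles on $\bP^n$ with vanishing lower cohomologies, arXiv:1910.02616.
\end{description}

\end{document}
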